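\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Multiplicity for fractional scalar field equations]
{A short proof of the multiplicity of radial and nonradial solutions
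to fractional scalar field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ikoma's theorems on radial, least energy and nonradial
solutions of fractional scalar field equations under Berestycki--Lions conditions.
We apply Ekeland's principle to the maximum of the energy along dilations,
regarded as an unconstrained functional. No deformation lemma, genus or
regularity theory is needed. One argument covers the zero mass case,
the positive mass case and all the symmetry classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $N\ge2$, $0<s<1$ and $a\ge0$. The subject of this paper is the pair of equations
\begin{align}
 (-\Delta)^s u&=f(u)\quad\text{in }\RN, & u&\in\cD^s, \label{eq:zero}\\
 (-\Delta+a)^s u&=f(u)\quad\text{in }\RN, & u&\in H^s. \label{eq:pos}
\end{align}
Throughout, $\hat u(\xi)=\int e^{-2\pi i x\cdot\xi}u(x)\rd x$ and
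\[
 r:=4\pi^2|\xi|^2,\qquad p:=\frac{2N}{N-2s},\qquad
 \|u\|_{s,a}^2:=\int (a+r)^s|\hat u|^2\rd\xi .
\]
The operator $(-\Delta+a)^s$ has symbol $(a+r)^s$. The space $\cD^s$ is the completion of
$C_0^\infty(\RN)$ for $\|\cdot\|_{s,0}$, or equivalently the space of $L^p$ functions with
finite Gagliardo seminorm, and $H^s=\cD^s\cap L^2$. The embedding $\cD^s\subset L^p$
is continuous and $\cD^s\subset L^2_{\rm loc}$ is compact; see \cite{DPV}.
Integrals are over $\RN$ unless stated otherwise, and $|\cdot|_q$ is the $L^q$ norm.

Put $F(t):=\int_0^tf$. Equation \eqref{eq:zero} is studied under the zero mass conditions
\begin{enumerate}
\item[(f0)] $f$ is continuous and odd;
\item[(f1)] $\limsup_{t\to0+}f(t)/t^{p-1}\le0$;
\item[(f2)] $\limsup_{t\to\infty}f(t)/t^{p-1}\le0$;
\item[(f3)] $F(\zeta)>0$ for some $\zeta>0$.
\end{enumerate}
The upper limits may be $-\infty$. For \eqref{eq:pos} the positive mass conditions are
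(F0)${}={}$(f0), (F2)${}={}$(f2) and
\begin{enumerate}
\item[(F1)] $-\infty<\liminf_{t\to0}f(t)/t\le\limsup_{t\to0}f(t)/t<a^s$;
\item[(F3)] $F(\zeta)>a^s\zeta^2/2$ for some $\zeta>0$.
\end{enumerate}
Solutions are understood in the weak sense, with test functions in $C_0^\infty(\RN)$.
The energy and the Pohozaev functional are
\begin{align*}
 I_a(u)&:=\frac12\|u\|_{s,a}^2-\int F(u),\\
 P_a(u)&:=\frac{N-2s}{2}\|u\|_{s,a}^2+as\int(a+r)^{s-1}|\hat u|^2\rd\xi-N\int F(u),
\end{align*}
where the middle term of $P_a$ is absent if $a=0$. Under the above conditions these
functionals need not be finite on the whole space.

Let us recall the earlier work. For $s=1$, infinitely many radial solutions were found by
Berestycki and Lions \cite{BL1,BL2,BL3} and Struwe \cite{St}; see also \cite{HIT}.
Nonradial solutions go back to Bartsch and Willem \cite{BW}. Under general conditions they are due to
Mederski \cite{M1,M2}, and Jeanjean and Lu \cite{JL1} gave a second proof for positive mass.
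For $0<s<1$, radial solutions were obtained in \cite{A1,A2,I17}, and the three theorems
below were proved by Ikoma \cite{I}. A difficulty of the fractional case is that
$P_a(u)=0$ is not known to hold for every weak solution. Ikoma gets around it with a
deformation lemma on an augmented space, based on Hirata and Tanaka \cite{HT}.
This method remains in use: the recent papers \cite{BiS,JiL} rest on it, and
\cite{CGT,LL} on related constructions.

Our aim is a simpler proof of these theorems. The first concerns radial solutions.

\begin{theorem}\label{thm:radial}
Let $N\ge2$ and let \textup{(f0)--(f3)} hold. Then \eqref{eq:zero} has radial solutions
$u_k$, $k\ge1$, with $|I_0(u_k)|<\infty$ and $\|u_k\|_{s,0}\to\infty$.
\end{theorem}

\begin{remark}
As in \cite{I}, we do not obtain $I_0(u_k)\to\infty$ in this generality.
We do obtain it, together with $P_0(u_k)=0$, under the condition
\begin{equation}\label{eq:crit}
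 |f(t)|\le C|t|^{p-1}\quad\text{for all }t\in\R .
\end{equation}
Given (f0)--(f2), this is equivalent to condition (1.3) of \cite{I}.
\end{remark}

The second theorem concerns least energy solutions. Let $\cD^s_{\rm rad}$ be the radial
subspace of $\cD^s$ and
\[
 c_{mp}:=\inf\Big\{\max_{[0,1]}I_0\circ\gamma\ \Big|\
 \gamma\in C([0,1],\cD^s_{\rm rad}),\ \gamma(0)=0,\ I_0(\gamma(1))<0\Big\}.
\]

\begin{theorem}\label{thm:least}
Let $N\ge2$ and let \textup{(f0)--(f3)} and \eqref{eq:crit} hold. Then \eqref{eq:zero} has a
radial solution $u_0$ with $P_0(u_0)=0$ and
\[
 0<c_{mp}=I_0(u_0)=\inf\{I_0(v)\mid v\in\cD^s\setminus\{0\}
 \text{ solves \eqref{eq:zero} and }P_0(v)=0\}.
\]
\end{theorem}

\begin{remark}
The model for this characterization, with $s=1$, is due to Jeanjean and Tanaka \cite{JT}.
\end{remark}

For nonradial solutions, fix any $2\le m\le N/2$, write
$x=(x_1,x_2,x_3)\in\R^m\times\R^m\times\R^{N-2m}$ and put
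\[
 \cO_1:=O(m)\times O(m)\times\{\mathrm{id}\},\qquad
 \cO_2:=O(m)\times O(m)\times O(N-2m).
\]
For $\cO_2$ we require $N-2m\ne1$, which is possible when $N=4$ or $N\ge6$.
Let $\cD^s_{\cO_i}$ consist of the $\cO_i$-invariant $u\in\cD^s$ with
$u(x_2,x_1,x_3)=-u(x_1,x_2,x_3)$, and let $H^s_{\cO_i}:=H^s\cap\cD^s_{\cO_i}$.
Nonzero elements of these spaces are nonradial.

\begin{theorem}\label{thm:nonradial}
\begin{enumerate}
\item If $N\ge4$ and \textup{(f0)--(f3)} hold, then \eqref{eq:zero} has a nonzero solution in
$\cD^s_{\cO_1}$.
\item If $N=4$ or $N\ge6$ and \textup{(f0)--(f3)} hold, then \eqref{eq:zero} has solutions
$u_k\in\cD^s_{\cO_2}$ with $|I_0(u_k)|<\infty$ and $\|u_k\|_{s,0}\to\infty$.
\item If $N\ge4$, $a\ge0$ and \textup{(F0)--(F3)} hold, then \eqref{eq:pos} has a nonzero
solution in $H^s_{\cO_1}$.
\item If $N=4$ or $N\ge6$, $a\ge0$ and \textup{(F0)--(F3)} hold, then \eqref{eq:pos} has
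solutions $u_k\in H^s_{\cO_2}$ with $P_a(u_k)=0$, $\|u_k\|_{H^s}\to\infty$ and $I_a(u_k)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{I}, part (i) also assumes \eqref{eq:crit}. For multiplicity when $N=5$,
see Remark \ref{rem:five}.
\end{remark}

We now describe the proof. It uses the functional
\[
 \Psi(u):=\sup_{t>0}I_a\big(u(\cdot/t)\big),
\]
which for $a=0$ and $\int F(u)>0$ is the quotient
$\frac sN\|u\|_{s,0}^{N/s}\big(p\int F(u)\big)^{-(N-2s)/(2s)}$.
We minimize $\max\Psi\circ\gamma$ over odd maps $\gamma$ defined on a sphere $S^{k-1}$.
As $\Psi$ is dilation invariant, an almost optimal map can be moved into the set $\{P_a=0\}$,
where it is bounded. Ekeland's principle, applied \emph{without any constraint}, gives a point
near this map at which $\Psi'$ is small. A dilate of that point is almost critical for $I_a$
and satisfies $P_a=0$ exactly. The levels diverge by the Borsuk--Ulam theorem.

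This replaces the augmented space, its metric, the deformation lemmas and the genus argument
of \cite[Section 2]{I}. There are three further savings. An explicit formula replaces the
constructions of odd maps that \cite{I} takes from \cite{BL2,JL1}.
A direct estimate on $\{P_a=0\}$ replaces the rescaling argument for boundedness that it
takes from \cite{I17}. Finally, one passage to the limit replaces the verification of a
compactness condition and the subsequent removal of the approximation of $f$.

Several ideas come from earlier work. For $s=1$, Mederski \cite{M1,M2} studies $\Psi$ on the
sphere $|\nabla u|_2=1$, and appeals to the Pohozaev identity for weak solutions.
The closest precedent for our minimax step is in the theory of normalized solutions.
There, Bartsch and Soave \cite{BS} and Jeanjean and Lu \cite{JL2} apply Ghoussoub's minimax
theorem \cite{G} to the maximum of the energy along $L^2$-preserving dilations, and obtain
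Palais--Smale sequences on the Pohozaev set. Proposition \ref{prop:minimax} adapts their
device to the present problem. We differentiate $\Psi$ as Szulkin and Weth \cite{SW}
differentiate their reduced functional, and the use of Ekeland's principle on a space of maps
is classical \cite{AE}. The truncation and splitting of $f$ come from \cite{BL1},
and its approximation follows \cite{I,M2}. Lemma \ref{lem:compact} is a form of Lions' lemma
\cite{L}; compare \cite{M2} and \cite[Lemma 4.1]{I}. None of these results is assumed below.

Section \ref{sec:2} proves one general existence theorem. Theorems \ref{thm:radial} and
\ref{thm:least} are deduced from it in Section \ref{sec:3}, and Theorem \ref{thm:nonradial}
in Section \ref{sec:4}.

\section{A General Result}\label{sec:2}

We first write both equations in the same form. Put
\[
 \lambda(r):=(a+r)^s-a^s,\qquad
 Q(u,v):=\mathrm{Re}\int\lambda(r)\,\hat u\,\overline{\hat v}\rd\xi,\qquad
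 Q(u):=Q(u,u),\qquad g(t):=f(t)-a^st .
\]
We consider two cases.
\begin{itemize}
\item \emph{Zero mass}: (f0)--(f3) hold, $a=0$, $\mu:=0$ and $E:=\cD^s$.
\item \emph{Positive mass}: (F0)--(F3) hold, $N\ge3$, $E:=H^s$, and $\mu>0$ is chosen so that
$g(t)+\mu t<0$ for small $t>0$.
\end{itemize}
Give $E$ the scalar product $\la u,v\ra:=Q(u,v)+\mu\int uv$, whose norm $\|\cdot\|$ is
equivalent to the usual one. With $h(t):=g(t)+\mu t$, the equation becomes
\begin{equation}\label{eq:weak}
 \la u,\varphi\ra=\int h(u)\varphi .
\end{equation}
Write $h=h_+-h_-$, where $h_\pm$ are odd and equal to $\max\{\pm h,0\}$ on $[0,\infty)$.
Let $G,H,H_\pm$ be the primitives of $g,h,h_\pm$ that vanish at $0$. Then $H_\pm\ge0$ and
\begin{equation}\label{eq:h}
 G(\zeta)>0,\qquad h_+(t)=o(|t|^{p-1})\ \text{as $t\to0$ and as $|t|\to\infty$},\qquad
 h_+=0\ \text{near $0$ if $\mu>0$}.
\end{equation}
Using $r(a+r)^{s-1}=(a+r)^s-a(a+r)^{s-1}$, we can write $I:=I_a$ and $P:=P_a$ as
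\begin{gather*}
 I(u)=\frac12Q(u)-\int G(u)=\frac12\|u\|^2-\int H(u),\\
 P(u)=\frac12\int\ell(r)|\hat u|^2\rd\xi-N\int G(u),
 \qquad \ell(r):=N\lambda(r)-2r\lambda'(r).
\end{gather*}
We call $h$ \emph{tame} if $|h(t)|\le C(\mu|t|+|t|^{p-1})$ on $\R$.
In that case $u\mapsto\int G(u)$, $I$ and $P$ are of class $C^1$ on $E$.

Next we fix the symmetry. Let $X$ be either $E\cap\cD^s_{\rm rad}$, with $\cO:=O(N)$, or
$E\cap\cD^s_{\cO_i}$, with $\cO:=\cO_i$. Let $Z\subset\RN$ be the subspace fixed by $\cO$.
Thus $Z=\{0\}\times\{0\}\times\R^{N-2m}$ for $\cO_1$, and $Z=\{0\}$ otherwise.
The space $X$ is preserved by dilations and by translations along $Z$. Moreover:
\begin{enumerate}
\item[(S1)] every unit vector orthogonal to $Z$ has an infinite $\cO$-orbit;
\item[(S2)] some polynomial $b\ne0$ has the symmetries defining $X$, namely $b=1$ or
$b=|x_1|^2-|x_2|^2$.
\end{enumerate}
For tame $h$ we put $\cP:=\{u\in X\setminus\{0\}\mid P(u)=0\}$.

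\begin{theorem}\label{thm:general}
In either case, assume also that
\begin{equation}\label{eq:growth}
 |h(t)|\le C(1+|t|^{p-1})\quad\text{for all }t\in\R .
\end{equation}
Then there are $u_k\in X\setminus\{0\}$, $k\ge1$, such that:
\begin{enumerate}
\item $u_k$ satisfies \eqref{eq:weak} for every $\varphi\in E$ vanishing outside a set of finite measure;
\item if $Z=\{0\}$, then $H(u_k)\in L^1$ and $\|u_k\|\to\infty$;
\item if $Z=\{0\}$ and $h$ is tame, then $P(u_k)=0$, $I(u_k)\to\infty$ and $I(u_1)=\inf_{\cP}I$.
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}\label{sec:2.1}

Let $\nu:=s$ if $a=0$ and $\nu:=1$ if $a>0$. In both cases $N>2\nu$. We have
\begin{equation}\label{eq:symbol}
 s\lambda(r)\le r\lambda'(r)\le\nu\lambda(r).
\end{equation}
For $a=0$ these are equalities. For $a>0$ they follow from $a^s\ge a(a+r)^{s-1}$ and from the
concavity of $\lambda$. Hence $\lambda(r/t^2)/\lambda(r)$ lies between $t^{-2s}$ and $t^{-2\nu}$.
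For the dilations $T_tu:=u(\cdot/t)$ this gives
\begin{equation}\label{eq:dil}
 Q(T_tu)=t^N\!\int\lambda(r/t^2)|\hat u|^2\rd\xi
 \quad\text{lies between $t^{N-2s}Q(u)$ and $t^{N-2\nu}Q(u)$}.
\end{equation}
In particular $\|T_tu\|\le\omega(t)\|u\|$, where $\omega(t):=\max\{t^{N/2},t^{N/2-\nu}\}$
is increasing and $\omega(0+)=0$. By density of $C_0^\infty$, the map $(t,u)\mapsto T_tu$ is continuous.

The formula
$\lambda(r)=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{-\tau r})e^{-a\tau}\tau^{-1-s}\rd\tau$
and the positivity of the heat kernel show that
$Q(u,v)=\iint(u(x)-u(y))(v(x)-v(y))K(x-y)\rd x\rd y$ with some $K>0$.
For $\delta>0$, the function $S_\delta(t):=\operatorname{sgn}(t)\max\{|t|-\delta,0\}$ is
nondecreasing and $1$-Lipschitz. So if $u\in E$, then $S_\delta u:=S_\delta\circ u\in E$ and
\begin{equation}\label{eq:markov}
 Q(S_\delta u)\le Q(u,S_\delta u),\qquad \|S_\delta u\|\le\|u\| .
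\end{equation}
Since $u\in L^p$, the function $S_\delta u$ vanishes outside a set of finite measure.

\begin{lemma}\label{lem:odd}
For each $k\ge1$ there is an odd continuous map $\gamma_k:S^{k-1}\to X$ such that
$\min_\sigma\int G(\gamma_k(\sigma))>0$.
\end{lemma}

\begin{proof}
For $\sigma\in S^{k-1}$ put
\[
 \psi_\sigma(x):=\max\{1-|x|^2,0\}\;b(x)\sum_{j=1}^k\sigma_j|x|^{2j}.
\]
For each $L>0$, the map $\sigma\mapsto\zeta\tanh(L\psi_\sigma)$ is odd and continuous into
$H^1(\RN)\cap X$. Let $L_n\to\infty$ and $\sigma_n\to\sigma$. In the unit ball $B_1$,
$\psi_\sigma$ is a nonzero polynomial, so $|\tanh(L_n\psi_{\sigma_n})|\to1$ a.e.\ in $B_1$.
Since $G$ is even, dominated convergence gives
\[
 \int G\big(\zeta\tanh(L_n\psi_{\sigma_n})\big)\to G(\zeta)|B_1|>0 .
\]
By compactness of $S^{k-1}$, we may take $\gamma_k(\sigma):=\zeta\tanh(L\psi_\sigma)$ with $L$ large.
\end{proof}

\begin{lemma}\label{lem:compact}
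Let $(u_n)$ be bounded in $X$, let $u\in X$, and suppose that $(u_n-u)(\cdot+z_n)\wto0$ for every
sequence $(z_n)\subset Z$. Then $\int W(u_n)\to\int W(u)$ for every $W\in C(\R)$ with
$W(t)=o(|t|^p)$ as $t\to0$ and as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Let $w_n:=u_n-u$, and let $A_\e w_n(y)$ be the mean of $w_n$ over the ball $B_\e(y)$.
We claim that $|A_\e w_n|_\infty\to0$ for fixed $\e$. If not, then $|A_\e w_n(y_n)|\ge\delta>0$
along a subsequence. Write $y_n=z_n+y_n'$ with $z_n\in Z$ and $y_n'\perp Z$.
Since $w_n(\cdot+z_n)\wto0$ in $L^p$, no subsequence of $(y_n')$ converges. So $|y_n'|\to\infty$,
and we may assume $y_n'/|y_n'|\to e$. Given $M$, use (S1) to choose $R_1,\dots,R_M\in\cO$ with
the $R_ie$ distinct. For large $n$ the balls $B_\e(R_iy_n)$ are disjoint, so invariance and
Jensen's inequality give $|w_n|_p^p\ge M\delta^p|B_\e|$. This is impossible for large $M$.

The multiplier of $1-A_\e$ is bounded by $C|\e\xi|^s$, so $|w_n-A_\e w_n|_2\le C\e^s$.
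By the claim and Chebyshev's inequality,
$\limsup_n|\{|w_n|>\delta\}|\le C\e^{2s}/\delta^2$ for all $\e,\delta>0$.
Thus $u_n\to u$ in measure on $\RN$.

Given $\eta>0$, write $W=W_1+W_2$, where $|W_1(t)|\le\eta|t|^p$ and $W_2$ is continuous with
compact support in $\R\setminus\{0\}$. The functions $W_2(u_n)-W_2(u)$ tend to $0$ in measure,
are uniformly bounded, and vanish outside sets of uniformly bounded measure. So they tend to $0$
in $L^1$. The contribution of $W_1$ is at most $C\eta$.
\end{proof}

\subsection{Minimax along Dilations}\label{sec:2.2}

In this subsection we assume only that $h$ is odd, continuous and tame, and satisfies \eqref{eq:h}.
For $u\in X$ put
\[
 J(t,u):=I(T_tu),\qquad \Psi(u):=\sup_{t>0}J(t,u),\qquad
 U:=\Big\{u\in X\ \Big|\ \int G(u)>0\Big\}.
\]
The set $U$ is open and $\Psi$ is even and dilation invariant. By \eqref{eq:dil},
$\Psi=\infty$ outside $U\cup\{0\}$.

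\begin{lemma}\label{lem:fibre}
For $u\in U$ there is exactly one $t(u)>0$ such that $\pi(u):=T_{t(u)}u\in\cP$.
The map $\pi:U\to\cP$ is odd and continuous, $\Psi\in C^1(U)$, and
\begin{equation}\label{eq:chain}
 \Psi(u)=I(\pi(u)),\qquad \Psi'(u)\varphi=I'(\pi(u))T_{t(u)}\varphi\quad(\varphi\in X).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:symbol}, \eqref{eq:dil} and dominated convergence, $J\in C^1((0,\infty)\times X)$ and
\[
 t\,\partial_tJ(t,u)=P(T_tu)=t^N\Big(\frac12\int\ell(r/t^2)|\hat u|^2\rd\xi-N\int G(u)\Big).
\]
Here $\ell'=(N-2)\lambda'-2r\lambda''>0$ and $(N-2\nu)\lambda\le\ell\le N\lambda$.
So the first integral decreases strictly from $\infty$ to $0$ as $t$ increases.
Hence $\partial_tJ(\cdot,u)$ has a single zero $t(u)$, where its sign changes from $+$ to $-$.
This sign change makes $t(u)$ the maximum point of $J(\cdot,u)$ and a continuous function of $u$.
Finally,
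\[
 J(t(u),v)-J(t(u),u)\le\Psi(v)-\Psi(u)\le J(t(v),v)-J(t(v),u).
\]
As $v\to u$, both bounds equal $\partial_uJ(t(u),u)(v-u)+o(\|v-u\|)$.
So $\Psi'(u)=\partial_uJ(t(u),u)$, which is continuous in $u$.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $q:=2N/(N-2\nu)$. Every $u\in\cP$ lies in $U$ and satisfies
\begin{gather}
 \frac sNQ(u)\le I(u)\le\frac12\|u\|^2, \label{eq:b1}\\
 \frac1q\|u\|^2+\int H_-(u)\le\int H_+(u)\le C\big(Q(u)^{p/2}+Q(u)^{q/2}\big), \label{eq:b2}
\end{gather}
where $C$ depends on $h$ only through $h_+$. Consequently, on $\cP$, both $\|u\|$ and
$\int H_+(u)$ are bounded away from $0$, and a bound on $I(u)$ gives a bound on $\|u\|$.
These bounds also depend on $h$ only through $h_+$.
\end{lemma}

\begin{proof}
We have $I(u)=I(u)-P(u)/N=\frac1N\int r\lambda'(r)|\hat u|^2\rd\xi$, so \eqref{eq:b1} follows from
\eqref{eq:symbol}. From $P(u)=0$ and $\ell\ge(N-2\nu)\lambda$ we get $\int G(u)\ge Q(u)/q>0$.
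Adding $\frac\mu2|u|_2^2$ gives the first inequality in \eqref{eq:b2}.

If $a=0$, the second one is Sobolev's inequality, since $H_+(t)\le C|t|^p$.
If $a>0$, then $H_+$ vanishes near $0$ and $q>p$, so $H_+(t)\le C\min\{|t|^p,|t|^q\}$.
Write $u=v+w$, with $\hat v$ supported in $\{r\le1\}$ and $\hat w$ in $\{r\ge1\}$.
As $|u|\le2\max\{|v|,|w|\}$, we have $H_+(u)\le C(|v|^q+|w|^p)$.
Since $\lambda(r)\ge c\min\{r,r^s\}$, the Sobolev inequalities of orders $1$ and $s$ give
$|v|_q^2+|w|_p^2\le CQ(u)$. This proves \eqref{eq:b2}.
The consequences follow because $Q(u)\le\|u\|^2$ and $p,q>2$.
\end{proof}

Let $\Gamma_k$ be the set of odd continuous maps $S^{k-1}\to U$, which is nonempty by
Lemma \ref{lem:odd}. Define
\[
 \Theta(\gamma):=\sup_{\sigma\in S^{k-1}}\Psi(\gamma(\sigma)),\qquad
 c_k:=\inf_{\gamma\in\Gamma_k}\Theta(\gamma)<\infty .
\]
Since $S^0=\{\pm1\}$, we have $c_1=\inf_U\Psi=\inf_{\cP}I$.

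We use Ekeland's principle \cite{E,AE} in the following form. Let $\Theta$ be lower semicontinuous
and bounded below on a complete metric space $(\mathcal B,d)$, let $\Theta(\gamma_0)<\infty$
and let $\e>0$. Then some $\gamma\in\mathcal B$ satisfies
\begin{equation}\label{eq:ekeland}
 \Theta(\gamma)+\e d(\gamma,\gamma_0)\le\Theta(\gamma_0),\qquad
 \Theta(\gamma')\ge\Theta(\gamma)-\e d(\gamma',\gamma)\quad\text{for all }\gamma'\in\mathcal B .
\end{equation}

\begin{proposition}\label{prop:minimax}
\begin{enumerate}
\item For each $k$ there is a sequence $(u_n)\subset\cP$ with $I(u_n)\to c_k$ and
$I'(u_n)\to0$ in $E^*$.
\item If $Z=\{0\}$, then $c_k\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $2\delta:=\inf_{\cP}\|u\|>0$ and $0<\e<1$. Choose $\gamma_0\in\Gamma_k$ with
$\Theta(\gamma_0)<c_k+\e\delta$. Replacing $\gamma_0$ by $\pi\circ\gamma_0$, we may assume that
its values lie in $\cP$. By Lemma \ref{lem:bounds}, their norms are at most a constant $M$
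independent of $\e$.

Let $\mathcal B$ be the set of odd continuous maps $S^{k-1}\to X$ within uniform distance $\delta$
of $\gamma_0$, a complete metric space. These maps avoid $0$, so each of them either lies in
$\Gamma_k$ or has $\Theta=\infty$. Hence $\Theta\ge c_k$ on $\mathcal B$.
Also $\Theta$ is lower semicontinuous, being a supremum of continuous functions.
Take $\gamma$ as in \eqref{eq:ekeland}. Then $\gamma\in\Gamma_k$ and $d(\gamma,\gamma_0)<\delta$. Put
\[
 w(\sigma):=\frac{\nabla\Psi(\gamma(\sigma))}{\max\{1,\|\nabla\Psi(\gamma(\sigma))\|\}} .
\]
This map is odd and continuous, so $\gamma_\tau:=\gamma-\tau w\in\mathcal B\cap\Gamma_k$ for small
$\tau>0$. Let $\sigma_\tau$ maximize $\Psi\circ\gamma_\tau$. Along some sequence $\tau\to0$ we have
$\sigma_\tau\to\sigma$. Put $v:=\gamma(\sigma)$. Then
$\Psi(v)=\lim\Theta(\gamma_\tau)\ge c_k$ and $\Psi(v)\le\Theta(\gamma)<c_k+\e\delta$.
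By \eqref{eq:ekeland} and the mean value theorem,
\[
 -\e\tau\le\Theta(\gamma_\tau)-\Theta(\gamma)
 \le\Psi(\gamma_\tau(\sigma_\tau))-\Psi(\gamma(\sigma_\tau))
 =-\tau\la\nabla\Psi(v),w(\sigma)\ra+o(\tau).
\]
Thus $\min\{\|\nabla\Psi(v)\|,\|\nabla\Psi(v)\|^2\}\le\e$, and so $\|\nabla\Psi(v)\|\le\sqrt\e$.

Let $u:=\pi(v)$. Since $2\delta\le\|u\|\le\omega(t(v))(M+\delta)$, we have $t(v)\ge t_0$ for some
$t_0>0$ independent of $\e$. Now \eqref{eq:chain} gives
\[
 c_k\le I(u)<c_k+\e\delta,\qquad \|I'(u)\|_{X^*}\le\omega(1/t_0)\sqrt\e .
\]
The space $X$ is the fixed space of a group of linear isometries of $E$ that preserve $I$.
So the gradient of $I$ at $u$ lies in $X$, and $\|I'(u)\|_{E^*}=\|I'(u)\|_{X^*}$. Let $\e\to0$.

(ii) Let $(e_j)$ be an orthonormal basis of $X$, and take $\gamma\in\Gamma_k$ with
$\Theta(\gamma)\le c_k+1$. By the Borsuk--Ulam theorem, the odd continuous map
$\sigma\mapsto(\la\pi(\gamma(\sigma)),e_j\ra)_{j<k}$ from $S^{k-1}$ to $\R^{k-1}$ has a zero.
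This gives $v_k\in\cP$, orthogonal to $e_1,\dots,e_{k-1}$, with $I(v_k)\le c_k+1$.
If $c_k$ were bounded along a subsequence, then $v_k$ would be bounded along it, hence weakly null.
Lemma \ref{lem:compact} would give $\int H_+(v_k)\to0$, contrary to Lemma \ref{lem:bounds}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:2.3}

For $n\ge1$ let $h_n$ be the odd function with
\[
 h_n(t):=\max\{h(t),\,-n(\mu t+t^{p-1})\}\qquad(t\ge0).
\]
Each $h_n$ is tame, has positive part $h_+$, and satisfies $|h_n|\le|h|$.
On $[0,\infty)$ the $h_n$ decrease to $h$, locally uniformly by Dini's theorem.
We mark with an index $n$ the objects built from $h_n$. Since $G\le G_n\le G_1$,
Subsection \ref{sec:2.2} applies to $h_n$, and $c_{k,n}\ge c_{k,1}$.
By Lemma \ref{lem:odd} and \eqref{eq:dil}, there are $C,\beta>0$ independent of $n$ such that
\[
 c_{k,n}\le\Theta_n(\gamma_k)\le\sup_{t>0}\big(C\max\{1,t^{N-2s}\}-\beta t^N\big)<\infty .
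\]
Fix $k$. By Proposition \ref{prop:minimax} (i), choose $v_n\in\cP_n$ with
\[
 |I_n(v_n)-c_{k,n}|+\|I_n'(v_n)\|_{E^*}\le1/n .
\]

(i) By Lemma \ref{lem:bounds}, $(v_n)$ is bounded and $\int H_+(v_n)$ stays away from $0$.
So the conclusion of Lemma \ref{lem:compact} fails for the limit $0$. After translating along $Z$
and passing to a subsequence, we therefore have $v_n\to u\ne0$ weakly in $X$ and a.e.
Set $u_k:=u$.

Let $\varphi\in E$ vanish outside a set $A$ of finite measure. By \eqref{eq:growth}, $h_n(v_n)$ is
bounded in $L^{p/(p-1)}(A)$. It converges a.e.\ to $h(u)$, hence also weakly in that space.
So $I_n'(v_n)\varphi\to0$ gives \eqref{eq:weak}.

(ii) Take $\varphi=S_\delta u$ in \eqref{eq:weak} and let $\delta\to0$.
By \eqref{eq:markov} and pointwise convergence, $S_\delta u\wto u$ in $E$.
Monotone convergence then gives
\[
 \|u\|^2+\int h_-(u)u=\int h_+(u)u<\infty .
\]
We have $I_n'(v_n)v_n\to0$. Since $Z=\{0\}$, Lemma \ref{lem:compact} and Fatou's lemma yield
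\[
 \limsup_n\|v_n\|^2=\limsup_n\Big(\int h_+(v_n)v_n-\int h_{n,-}(v_n)v_n\Big)
 \le\int h_+(u)u-\int h_-(u)u=\|u\|^2 .
\]
Hence $v_n\to u$ strongly. By \eqref{eq:b1}, $\|u_k\|^2\ge2c_{k,1}$, and $c_{k,1}\to\infty$ by
Proposition \ref{prop:minimax} (ii). By \eqref{eq:b2}, $\int H_{n,-}(v_n)$ is bounded, so
$H_-(u)\in L^1$ by Fatou's lemma. Also $H_+(u)\le C|u|^p\in L^1$.

(iii) If $h$ is tame, then $h_n=h$ for large $n$. Strong convergence gives $P(u_k)=0$ and
$I(u_k)=c_k$. We have seen that $c_k\to\infty$ and $c_1=\inf_{\cP}I$. \qed

\section{Proof of Theorems \ref{thm:radial} and \ref{thm:least}}\label{sec:3}

We first remove assumption \eqref{eq:growth}, in both cases of Section \ref{sec:2}.

\begin{lemma}\label{lem:trunc}
If \eqref{eq:growth} fails, there is a nonlinearity $\bar f$ that satisfies \eqref{eq:growth} and
the same conditions as $f$, with the following property. Every solution $u$ given by
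Theorem \ref{thm:general} for $\bar f$ satisfies $\bar f(u)=f(u)$ and $\bar F(u)=F(u)$ a.e.
\end{lemma}

\begin{proof}
If $g\ge0$ on $(\zeta,\infty)$, then (f2) implies \eqref{eq:growth}. So $g(\delta)<0$ for some
$\delta>\zeta$. Let $\bar g$ be odd, with $\bar g(t):=g(\min\{t,\delta\})$ for $t\ge0$, and put
$\bar f(t):=\bar g(t)+a^st$. This function agrees with $f$ on $[-\delta,\delta]$ and grows at most
linearly, so it satisfies the required conditions. By \eqref{eq:markov} and
Theorem \ref{thm:general} (i),
\[
 Q(S_\delta u)\le Q(u,S_\delta u)=\int\bar g(u)\,S_\delta u\le0 .
\]
Hence $S_\delta u=0$, that is, $|u|\le\delta$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
By Lemma \ref{lem:trunc} we may assume \eqref{eq:growth}. Apply Theorem \ref{thm:general} (i), (ii)
in the zero mass case, with $X=\cD^s_{\rm rad}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
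By \eqref{eq:crit}, $h=f$ is tame. Theorem \ref{thm:general} with $X=\cD^s_{\rm rad}$ gives a
solution $u_0\in\cP$ with $I_0(u_0)=\inf_{\cP}I_0=c_1$, and $c_1>0$ by \eqref{eq:b1}.

Let $v\in\cD^s\setminus\{0\}$ satisfy $P_0(v)=0$. Then $\int F(v)>0$, and
\[
 I_0(T_tv)=\tfrac12t^{N-2s}\|v\|_{s,0}^2-t^N\int F(v)
\]
is largest at $t=1$. The symmetric decreasing rearrangement $v^*$ of $|v|$ satisfies
$\int F(v^*)=\int F(v)$ and $\|v^*\|_{s,0}\le\|v\|_{s,0}$; see \cite{AL} or \cite[Theorem A.1]{FS}.
Hence $v^*\in U$ and $c_1\le\Psi(v^*)\le I_0(v)$. This proves the least energy property.

For large $R$, the path $t\mapsto T_{Rt}u_0$, with value $0$ at $t=0$, is admissible for $c_{mp}$.
So $c_{mp}\le\Psi(u_0)=c_1$. Conversely, let $\gamma$ be any admissible path. Then
\[
 P_0(\gamma(1))=NI_0(\gamma(1))-s\|\gamma(1)\|_{s,0}^2<0 .
\]
By \eqref{eq:crit} and Sobolev's inequality, $P_0>0$ in a punctured neighbourhood of $0$.
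So $\gamma$ meets $\cP$ after the last time at which it vanishes, and $c_{mp}\ge c_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonradial}}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:nonradial}]
By Lemma \ref{lem:trunc} we may assume \eqref{eq:growth}.
Parts (i) and (iii) are Theorem \ref{thm:general} (i) for $X=\cD^s_{\cO_1}$ and $X=H^s_{\cO_1}$.
For $\cO_2$ we have $Z=\{0\}$, so part (ii) is Theorem \ref{thm:general} (i), (ii) for
$X=\cD^s_{\cO_2}$. In the positive mass case, (F1) and \eqref{eq:growth} make $h$ tame.
So part (iv) is Theorem \ref{thm:general} (i)--(iii) for $X=H^s_{\cO_2}$.
\end{proof}

\begin{remark}\label{rem:five}
For $s=1$ and $N=5$, Ji and Luo \cite{JiL} obtain infinitely many nonradial solutions in the
following class. They identify $\R^5$ with the traceless symmetric $3\times3$ matrices, and impose
$u(RAR^\top)=u(A)$ for $R\in SO(3)$ and $u(-A)=-u(A)$.
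Here $Z=\{0\}$, (S1) holds because the orbits are connected, and (S2) holds with $b=\det$.
The proof above therefore applies unchanged, and the conclusions of
Theorem \ref{thm:nonradial} (ii) and (iv) hold for $N=5$ in this class.
\end{remark}

\end{document}
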